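\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Setting}[Theorem]{Setting}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\Hess}{{\rm Hess}}
\newcommand{\Test}{{\rm Test}}
\newcommand{\Ent}{{\rm Ent}}
\renewcommand{\div}{{\rm div}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\op}{{\rm op}}
\newcommand{\supp}{{\rm supp}}

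\title{Second order differentiation formula on $\RCD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on any $\RCD(K,\infty)$ space a $W^{2,2}$ function can be differentiated twice along $W_2$-geodesics, and that the second derivative is given by the Hessian. Gigli and Tamanini obtained this formula in finite dimension and for the smaller class $H^{2,2}$. We deduce it from a more general statement, which covers:
\begin{itemize}
\item[-] locally square integrable vector fields whose distributional symmetric derivative is only bounded from one side, by a locally integrable tensor,
\item[-] all optimal transports between absolutely continuous measures in $\mathscr P_2$, with no bound on densities or supports.
\end{itemize}
It follows that a distributional lower bound on the Hessian of a Lipschitz function holds along every single geodesic, with no assumption of finite dimension, local compactness or non-branching.

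The proof does not use entropic interpolation. We apply the heat flow to the density and to the Kantorovich potential for complementary times, and prove that the errors created in the geodesic equations tend to zero weakly in $L^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Lower Ricci bounds for metric measure spaces were formulated in terms of optimal transport by Lott--Villani \cite{LV} and Sturm \cite{Stu06}. Their Riemannian version, the $\RCD$ condition \cite{AGS2,Gig15}, supports a second order calculus \cite{Gig18} in which the Hessian is defined through integration by parts. To extract geometric information from this Hessian, one has to relate it to derivatives along geodesics.

Throughout, $(\X,\sfd,\mm)$ is an $\RCD(K,\infty)$ space with $K\in\R$ and $\supp(\mm)=\X$, and the subscript $loc$ means `on bounded sets'. We write $\e_t(\gamma):=\gamma_t$ and $\ell(\gamma):=\sfd(\gamma_0,\gamma_1)$. A probability measure $\ppi$ on $C([0,1],\X)$, with marginals $\mu_t:=(\e_t)_*\ppi$, is an \emph{optimal geodesic plan} if $\mu_0,\mu_1\in\mathscr P_2(\X)$ and $\iint_0^1|\dot\gamma_t|^2\,\d t\,\d\ppi=W_2^2(\mu_0,\mu_1)$. It is an optimal geodesic \emph{test} plan if moreover $\mu_t\le C\mm$ for some $C$ and all $t$. First derivatives along such plans are well understood, see \cite{Gig13} and \cite[Theorem 1.1]{GT}.

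\begin{Theorem}[First order differentiation formula]\label{thm:first}
Let $\ppi$ be an optimal geodesic test plan with bounded support. For $t\in[0,1]$ put $v_t:=\nabla\phi_t$, where $\phi_t$ is Lipschitz on bounded sets and $(t-t')\phi_t$ is a Kantorovich potential from $\mu_t$ to $\mu_{t'}$ for some $t'\ne t$.

For all $f\in W^{1,2}(\X)$ the curve $t\mapsto f\circ\e_t$ belongs to $C^1([0,1],L^2(\ppi))$, and
\begin{equation}\label{eq:first}
\frac\d{\d t}(f\circ\e_t)=\la\nabla f,v_t\ra\circ\e_t\qquad\forall t\in[0,1].
\end{equation}
\end{Theorem}

Gigli and Tamanini \cite{GT} computed the second derivative under two further assumptions. The space had to be $\RCD^*(K,N)$ with $N<\infty$, because their argument relies on the Li--Yau inequality and on Gaussian bounds. The function had to lie in $H^{2,2}(\X)$, the closure of $D(\Delta)$ in the space $W^{2,2}(\X)$ of all functions with a Hessian in $L^2$. Our main result removes both assumptions.

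\begin{Theorem}[Second order differentiation formula]\label{thm:main}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space and let $f\in W^{2,2}(\X)$. For every optimal geodesic test plan $\ppi$ with bounded support, the curve $t\mapsto f\circ\e_t$ belongs to $C^2([0,1],L^2(\ppi))$, and
\begin{equation}\label{eq:main}
\frac{\d^2}{\d t^2}(f\circ\e_t)=\Hess(f)(v_t,v_t)\circ\e_t\qquad\forall t\in[0,1].
\end{equation}
\end{Theorem}

What we prove is a stronger statement, in which the Hessian need not exist. Given $Z\in L^2_{loc}(T\X)$, a test function $g$ and a Lipschitz function $h$ with bounded support, set
\begin{equation}\label{eq:defD}
\D Z(h,g):=-\int\Big(\la Z,\nabla g\ra\,\div(h\nabla g)+\tfrac12h\la Z,\nabla|\nabla g|^2\ra\Big)\d\mm.
\end{equation}
This is the distributional symmetric derivative of $Z$, in the spirit of \cite{AT,Gig18}. By a \emph{tensor} we mean a symmetric $L^0$-bilinear map $A:L^0(T\X)^2\to L^0(\X)$ such that $|A(Y,Y')|\le a|Y||Y'|$ for some $a\in L^1_{loc}(\X)$; the least such $a$ is $|A|_\op$. We write $\D Z\ge A$ if
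\begin{equation}\label{eq:DgeA}
\D Z(h,g)\ge\int h\,A(\nabla g,\nabla g)\,\d\mm
\end{equation}
for all $g\in\Test^\infty(\X)$ and all Lipschitz $h\ge0$ with bounded support, and $\D Z=A$ if equality always holds.

\begin{Theorem}[Second order differentiation formula, general form]\label{thm:gen}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space, let $Z\in L^2_{loc}(T\X)$ and let $A$ be a tensor with $\D Z\ge A$. Let $\ppi$ be any optimal geodesic plan with $\mu_0,\mu_1\ll\mm$. For all $0\le t_0<t_1\le1$ we have
\begin{equation}\label{eq:gen}
\la Z,v_{t_1}\ra\circ\e_{t_1}-\la Z,v_{t_0}\ra\circ\e_{t_0}\ge\int_{t_0}^{t_1}A(v_t,v_t)\circ\e_t\,\d t\qquad\ppi\text{-a.e.}
\end{equation}
If $\D Z=A$, then equality holds.
\end{Theorem}

For such a plan, the velocity $v_t$ and the integral in \eqref{eq:gen} are defined by exhaustion in Section \ref{se:vel}. For Lipschitz functions and scalar bounds we can pass from almost every geodesic to all of them.

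\begin{Theorem}[Hessian bounds along every geodesic]\label{thm:every}
Let $(\X,\sfd,\mm)$ be an $\RCD(K,\infty)$ space. Let $f:\X\to\R$ be Lipschitz on bounded sets, let $\kappa:\X\to\R$ be lower semicontinuous and in $L^1_{loc}(\X)$, and assume $\D(\nabla f)\ge\kappa\la\cdot,\cdot\ra$. Then every constant speed minimizing geodesic $\gamma:[0,1]\to\X$ satisfies
\[
(f\circ\gamma)''\ge\ell(\gamma)^2\,\kappa\circ\gamma\qquad\text{in the sense of distributions on }(0,1).
\]
\end{Theorem}

These statements compare with earlier work as follows.
\begin{itemize}
\item[-] The formula of \cite{GT} also covers vector fields in $H^{1,2}_C(T\X)$. Bru\`e and Semola \cite{BS} observed that it extends to the closure of test vector fields for the norm involving only the symmetric derivative. Both results need $N<\infty$. The vanishing viscosity theorem of \cite{GT} was extended to $N=\infty$ in \cite{GTT}, but to our knowledge \eqref{eq:main} was not known for $N=\infty$, even for test functions.
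\item[-] The passage from $H^{2,2}$ to $W^{2,2}$ cannot be made by density. On $\X=[0,1]$ the elements of $H^{2,2}$ satisfy the Neumann condition, whereas $f(x)=x$ is in $W^{2,2}$.
\item[-] Constant lower bounds on the Hessian were related to convexity by Ketterer \cite{Ket} and Han \cite{Han}, by a change of reference measure and under second order Sobolev assumptions; see also \cite{Stu18,KK}. Brena and Gigli \cite{BG} asked about a purely distributional bound. Theorem \ref{thm:gen} with $Z=\nabla f$ gives convexity along optimal transports between measures with bounded densities and supports for every $f\in W^{1,2}_{loc}(\X)$ with such a bound, and it allows the bound to depend on the point and on the direction.
\item[-] For $N<\infty$, $f$ bounded and Lipschitz and $\kappa$ bounded and continuous, Theorem \ref{thm:every} is, up to a sign, the main result of the recent preprint \cite{OAI}. The proof there uses a change of measure, properness and Deng's non-branching theorem \cite{Deng}. We need none of these.
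\end{itemize}
We do not address the converse of Theorem \ref{thm:gen}.

\bigskip

We now outline the proof, taking $K=0$ for simplicity. A geodesic $\mu_t=\rho_t\mm$ and its potentials $u_t$ solve, in a weak sense,
\[
\partial_t\rho+\div(\rho\nabla u)=0,\qquad\qquad\partial_tu+\tfrac12|\nabla u|^2\le0\quad\text{with equality where }\rho>0.
\]
For any sufficiently regular time dependent pair $(h,g)$, the Leibniz rule gives
\begin{equation}\label{eq:leib}
\frac\d{\d t}\int\la Z,\nabla g\ra h\,\d\mm=\D Z(h,g)+\int\big(\la Z,\nabla g\ra F+\la Z,G\ra\big)\d\mm,
\end{equation}
where
\begin{equation}\label{eq:FG}
F:=\partial_th+\div(h\nabla g),\qquad\qquad G:=h\nabla\big(\partial_tg+\tfrac12|\nabla g|^2\big).
\end{equation}
So we look for approximations of $(\rho,u)$ by test functions for which $F$ and $G$ tend to $0$ weakly in $L^2$. No regularity of $Z$ is then needed to pass to the limit. The scheme of approximating a geodesic by regular curves with vanishing acceleration comes from \cite{GT}. There the curves are entropic interpolations, for which $F=0$, and $G$ is shown to vanish against gradients of test functions. We allow $F\neq0$ and take
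\[
h:=P_s\rho_t,\qquad\qquad g:=P_{\eps-s}u_t,
\]
where $(P_r)$ is the heat flow. We then \emph{average over} $s\in(0,\eps)$. All errors are controlled by the defect $R:=-\partial_tg-\frac12|\nabla g|^2$, in three steps.
\begin{itemize}
\item[-] \underline{The defect is small.} It is non-negative by the Bakry--\'Emery estimate. At $s=0$, the integral of $R+\frac12|\nabla g-\nabla u|^2$ along the geodesic is a duality gap, and the Evolution Variational Inequality shows that this gap is $O(\eps)$.
\item[-] \underline{The acceleration $G$.} By Bochner's inequality, $R$ is a supersolution of the heat equation in the variable $\eps-s$. A logarithmic energy estimate then controls $G=-h\nabla R$.
\item[-] \underline{The commutator $F$.} The same computation bounds a weighted integral of $\Gamma_2(g)$. Together with the $L^2$ maximal regularity of the heat equation, this bounds $F$ in $L^2$. No uniform bound on $\Delta g$ is needed, which is why the dimension plays no role.
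\end{itemize}

Several ingredients have known origins. The heat flow was combined with the Hopf--Lax formula by Kuwada \cite{Kuw}. Mollifying a solution of the Hamilton--Jacobi equation and integrating the gain from convexity against a minimizing measure is an idea from weak KAM theory, see Evans--Gomes \cite{EG}. Differentiating along $s\mapsto P_s(\Phi(P_{\eps-s}\,\cdot))$ is the Bakry--\'Emery method, and the logarithmic estimate for supersolutions goes back to Moser. Ambrosio and Trevisan \cite{AT} used the same interpolation to estimate commutators, under assumptions on both the deformation and the divergence of the vector field.

Notation and the results we quote are collected in the Appendix.

\section{Velocity fields and weak derivatives}\label{se:vel}

Let $\ppi$ be an optimal geodesic test plan with bounded support. Since gradients generate the tangent module, \eqref{eq:first} determines $v_t$ up to $\mu_t$-null sets. Theorem \ref{thm:brenier}, applied on subintervals, gives
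\begin{equation}\label{eq:speed}
|v_t|\circ\e_t=\ell\qquad\ppi\text{-a.e., for all }t\in[0,1].
\end{equation}
If $\Gamma$ is a Borel set of curves with $\ppi(\Gamma)>0$, then $\ppi_\Gamma:=\ppi(\Gamma)^{-1}\ppi|_\Gamma$ is a plan of the same kind. Its velocity is again $v_t$, because \eqref{eq:first} is preserved by restriction.

\begin{Lemma}\label{le:cont}
Let $\ppi$ be an optimal geodesic test plan with bounded support, $Z\in L^2(T\X)$, and $A$ a tensor with $|A|_\op\in L^p(\X)$, $p\in[1,\infty)$. Then $t\mapsto\la Z,v_t\ra\circ\e_t\in L^2(\ppi)$ and $t\mapsto A(v_t,v_t)\circ\e_t\in L^p(\ppi)$ are continuous on $[0,1]$.
\end{Lemma}
\begin{proof}
For any test plan, approximation by bounded continuous functions shows that
\begin{equation}\label{eq:conta}
t\mapsto a\circ\e_t\in L^p(\ppi)\quad\text{is continuous for all }a\in L^p(\X).
\end{equation}
Together with Theorem \ref{thm:first}, this proves the first claim for finite sums $Z=\sum_ia_i\nabla f_i$ with $a_i\in L^2\cap L^\infty(\X)$ and $f_i\in W^{1,2}(\X)$. These sums are dense, and $\|\la Z,v_t\ra\circ\e_t\|_{L^2(\ppi)}\le C\|Z\|_{L^2}$ uniformly in $t$. Hence the claim holds for all $Z$.

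Now fix $t_0$ and a bounded $Y\in L^2(T\X)$ equal to $v_{t_0}$ $\mu_{t_0}$-a.e. The curve
\[
t\mapsto|v_t-Y|^2\circ\e_t=\ell^2-2\la Y,v_t\ra\circ\e_t+|Y|^2\circ\e_t
\]
is bounded in $L^\infty(\ppi)$, continuous in $L^2(\ppi)$ and zero at $t_0$. Since
$|A(v_t,v_t)-A(Y,Y)|\le C|A|_\op|v_t-Y|$ holds $\mu_t$-a.e., continuity at $t_0$ follows from \eqref{eq:conta} applied to $|A|_\op$ and to $A(Y,Y)$.
\end{proof}

Next let $\ppi$ be any optimal geodesic plan with $\mu_0=\rho_0\mm$ and $\mu_1=\rho_1\mm$. Fix $\bar x\in\X$ and put
\begin{equation}\label{eq:Gn}
\Gamma_n:=\big\{\gamma\,:\,\rho_i(\gamma_i)\le n\text{ and }\sfd(\gamma_i,\bar x)\le n\text{ for }i=0,1\big\}.
\end{equation}
These sets increase to a set of full measure. For large $n$, $\ppi_{\Gamma_n}$ is an optimal geodesic plan between measures with bounded densities and supports. By Theorem \ref{thm:brenier} it is a test plan with bounded support. The velocities of these plans are compatible by the restriction property above, so they define $v_t$ $\mu_t$-a.e., and \eqref{eq:speed} still holds. On each $\Gamma_n$, the right-hand side of \eqref{eq:gen} is understood as the integral of a continuous curve in $L^1(\ppi_{\Gamma_n})$.

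We also need two elementary facts about $\D Z$. Note that for $Z\in L^2(T\X)$ formula \eqref{eq:defD} makes sense for all $g\in\Test(\X)$ and $h\in W^{1,2}\cap L^\infty(\X)$.

\begin{Lemma}\label{le:loc}
The following holds.
\begin{itemize}
\item[i)] If $f\in W^{2,2}(\X)$, then $\D(\nabla f)=\Hess(f)$. If $Z\in W^{1,2}_C(T\X)$, then $\D Z$ equals the symmetric part of $\nabla Z$.
\item[ii)] Let $\D Z\ge A$ and let $U\subset\X$ be a ball. There are $\tilde Z\in L^2(T\X)$ and a tensor $\tilde A$ with $|\tilde A|_\op\in L^1(\X)$ which agree with $Z,A$ on $U$ and satisfy \eqref{eq:DgeA} for all $g,h\in\Test(\X)$ with $h\ge0$.
\end{itemize}
\end{Lemma}
\begin{proof}
\noindent{\bf (i)} By definition, equality in \eqref{eq:DgeA} holds for $g,h\in\Test^\infty(\X)$. If $h$ is Lipschitz with bounded support, its mollifications \eqref{eq:moll} are equibounded and converge in $W^{1,2}(\X)$. Both sides pass to the limit.

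\noindent{\bf (ii)} Let $g\in\Test(\X)$. Its mollifications $g_n$ have equibounded gradients, and $\nabla g_n$, $\Delta g_n$, $\Hess(g_n)$ converge in $L^2$ by \eqref{eq:hess}. Thus \eqref{eq:DgeA} extends to such $g$. Let $\chi\ge0$ be Lipschitz, with bounded support and equal to $1$ on $U$. For $h\in\Test(\X)$ the product $\chi h$ is Lipschitz with bounded support, and
\[
\D(\chi Z)(h,g)=\D Z(\chi h,g)+\int h\la Z,\nabla g\ra\la\nabla\chi,\nabla g\ra\,\d\mm.
\]
It suffices to take $\tilde Z:=\chi Z$ and $\tilde A(Y,Y):=\chi A(Y,Y)+\la Z,Y\ra\la\nabla\chi,Y\ra$.
\end{proof}

\section{Heat regularization of geodesics: the estimates}

\subsection{The setting}

The following notation is in force in this section and in Section \ref{se:limit}.

\begin{Setting}\label{set}
We put $k:=\max\{0,-K\}$ and fix an optimal geodesic test plan $\ppi$ with bounded support and marginals $\mu_t=\rho_t\mm$. We choose a Lipschitz function $u_0\ge0$ with bounded support such that $-u_0$ is a Kantorovich potential from $\mu_0$ to $\mu_1$, and let $u_t:=Q_tu_0$ be its Hopf--Lax evolution (see Section \ref{se:ot} for both).

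Since $0\le u_t\le u_0$ and $(t,x)\mapsto u_t(x)$ is Lipschitz, the curve $t\mapsto u_t$ is bounded in $W^{1,2}(\X)$ and Lipschitz in $L^2(\X)$. Put $q_t:=-\partial_tu_t$. By \eqref{eq:hj} there is $M\ge1$ such that $\rho_t\le M$ and $e^k|\nabla u_t|\le M$ for all $t$, and
\begin{equation}\label{eq:sub}
\tfrac12|\nabla u_t|^2\le q_t\le M\qquad\mm\text{-a.e.}
\end{equation}
for a.e.\ $t$. We call $t$ \emph{regular} if $q_t$ exists in $L^2(\X)$ and \eqref{eq:sub} holds.

For $\eps\in(0,1)$ and $s\in[0,\eps)$ we define, omitting $\eps$ from the notation,
\[
h_{t,s}:=P_s\rho_t,\qquad g_{t,s}:=P_{\eps-s}u_t,\qquad
R_{t,s}:=P_{\eps-s}q_t-\tfrac12e^{-2k(\eps-s)}|\nabla g_{t,s}|^2,
\]
the last one for regular $t$. For such $t$ we also set
\[
E_\eps(t):=\int\Big(R_{t,0}+\tfrac12|\nabla g_{t,0}-\nabla u_t|^2\Big)\d\mu_t.
\]
Finally, we fix $\delta\in(0,\frac12)$. The letter $C$ denotes constants which may depend on the space, $\ppi$, $u_0$ and $\delta$, but not on $\eps,s,t$.
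\end{Setting}

We first identify the velocity. Integrating \eqref{eq:hl} against $\ppi$ gives `$\le$' in
\begin{equation}\label{eq:calib}
\int u_{t'}\,\d\mu_{t'}-\int u_t\,\d\mu_t=\frac{t'-t}2W_2^2(\mu_0,\mu_1)=\frac{W_2^2(\mu_t,\mu_{t'})}{2(t'-t)},\qquad0\le t<t'\le1.
\end{equation}
Equality holds for $(t,t')=(0,1)$ because $u_1=(-u_0)^c$, and hence on every subinterval. Therefore $tu_t=(-tu_0)^c$ is a Kantorovich potential from $\mu_t$ to $\mu_0$ for $t>0$, and
\begin{equation}\label{eq:vu}
v_t=\nabla u_t\quad\mu_t\text{-a.e.},\qquad\int|\nabla u_t|^2\,\d\mu_t=W_2^2(\mu_0,\mu_1)\qquad\forall t\in[0,1].
\end{equation}

\begin{Proposition}\label{pr:basic}
In Setting \ref{set}, let $s\in(0,\eps)$. Then:
\begin{itemize}
\item[i)] $h_{t,s},g_{t,s}\in\Test(\X)$, $R_{t,s}\in W^{1,2}(\X)$ and
\begin{equation}\label{eq:bounds}
0\le h_{t,s}\le M,\qquad\int h_{t,s}\,\d\mm=1,\qquad|\nabla g_{t,s}|\le M,\qquad0\le R_{t,s}\le M.
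\end{equation}
These bounds hold for $s=0$ as well.
\item[ii)] The curve $t\mapsto g_{t,s}$ is Lipschitz in $W^{1,2}(\X)$, with $\partial_tg_{t,s}=-P_{\eps-s}q_t$ at regular times. For any $r>0$ the curve $t\mapsto P_r\rho_t$ is Lipschitz in $L^2(\X)$, and
\begin{equation}\label{eq:dth}
\int\varphi\,\partial_tP_r\rho_t\,\d\mm=\int\la\nabla P_r\varphi,\nabla u_t\ra\,\d\mu_t\qquad\forall\varphi\in L^2(\X).
\end{equation}
Here the derivative exists weakly for all $t$, and strongly for a.e.\ $t$.
\item[iii)] For fixed $t\in[0,1]$ and $\sigma\in(0,1)$, as $\eps\downarrow0$ we have $h_{t,\eps\sigma}\to\rho_t$ in $L^2(\X)$ and $g_{t,\eps\sigma}\to u_t$ in $W^{1,2}(\X)$.
\end{itemize}
\end{Proposition}
\begin{proof}
The regularity in (i) follows from \eqref{eq:test}. The bounds follow from the maximum principle, conservation of mass and \eqref{eq:be}. In particular, with $r=\eps-s$, we have $\frac12e^{-2kr}|\nabla P_ru_t|^2\le\frac12P_r|\nabla u_t|^2\le P_rq_t$, so that $R_{t,s}\geq0$.

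The first part of (ii) holds because $P_{\eps-s}:L^2(\X)\to W^{1,2}(\X)$ is bounded. By Theorem \ref{thm:first} and \eqref{eq:vu}, the function $t\mapsto\int\varphi P_r\rho_t\,\d\mm=\int P_r\varphi\,\d\mu_t$ is $C^1$, and its derivative is the right-hand side of \eqref{eq:dth}. By \eqref{eq:spec} this is at most $Cr^{-1/2}\|\varphi\|_{L^2}$ in absolute value, which gives the second part. Point (iii) is the strong continuity of the heat flow.
\end{proof}

In particular, for regular $t$ and $s\in(0,\eps)$, formula \eqref{eq:FG} applied to $(h_{t,s},g_{t,s})$ defines $F_{t,s}\in L^2(\X)$ and $G_{t,s}\in L^2(T\X)$.

\subsection{Uniform estimate for the defect}

The next bound plays the role of Laplacian comparison. It uses the fact that the geodesic extends beyond both ends of $[\delta,1-\delta]$.

\begin{Proposition}[The defect is of order $\eps$]\label{pr:gap}
In Setting \ref{set} we have
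\begin{equation}\label{eq:gap}
\int_\delta^{1-\delta}E_\eps(t)\,\d t\le C\eps\qquad\forall\eps\in(0,1).
\end{equation}
\end{Proposition}
\begin{proof}
The function $t\mapsto\int P_\eps u_t\,\d\mu_t=\int u_tP_\eps\rho_t\,\d\mm$ is the scalar product of two Lipschitz curves in $L^2(\X)$. By \eqref{eq:dth}, for a.e.\ $t$ its derivative equals
\[
\int\big(-P_\eps q_t+\la\nabla g_{t,0},\nabla u_t\ra\big)\d\mu_t
=-E_\eps(t)+\frac12\int|\nabla u_t|^2\,\d\mu_t+\frac{1-e^{-2k\eps}}2\int|\nabla g_{t,0}|^2\,\d\mu_t.
\]
Integrate from $a:=\delta$ to $b:=1-\delta$. Using \eqref{eq:calib}, \eqref{eq:vu} and \eqref{eq:bounds} we get
\begin{equation}\label{eq:gap2}
\int_a^bE_\eps(t)\,\d t\le\int(P_\eps u_a-u_a)\,\d\mu_a+\int(u_b-P_\eps u_b)\,\d\mu_b+kM^2\eps.
\end{equation}
Write $P_\eps\mu_t:=(P_\eps\rho_t)\mm$. Integrating \eqref{eq:hl} against optimal couplings gives
\[
\int P_\eps u_a\,\d\mu_a-\int u_0\,\d\mu_0\le\frac{W_2^2(P_\eps\mu_a,\mu_0)}{2\delta},\qquad
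\int u_1\,\d\mu_1-\int P_\eps u_b\,\d\mu_b\le\frac{W_2^2(P_\eps\mu_b,\mu_1)}{2\delta}.
\]
By \eqref{eq:calib}, both are equalities when $\eps=0$. Hence the sum of the two integrals on the right of \eqref{eq:gap2} is at most
\[
\frac{W_2^2(P_\eps\mu_a,\mu_0)-W_2^2(\mu_a,\mu_0)}{2\delta}+\frac{W_2^2(P_\eps\mu_b,\mu_1)-W_2^2(\mu_b,\mu_1)}{2\delta}.
\]
Since $\mu_0,\mu_1$ have finite entropy, this is at most $C\eps$ by \eqref{eq:evi}.
\end{proof}

\subsection{The defect along the heat interpolation}

We now freeze $t$ and let $s$ vary. For $f,g\in\Test(\X)$ and $\theta\in W^{1,2}\cap L^\infty(\X)$ put
\[
\B(f,g;\theta):=\int\Big(-\tfrac12\big\la\nabla\theta,\nabla\la\nabla f,\nabla g\ra\big\ra-\tfrac\theta2\la\nabla f,\nabla\Delta g\ra-\tfrac\theta2\la\nabla g,\nabla\Delta f\ra+k\theta\la\nabla f,\nabla g\ra\Big)\d\mm.
\]
By Bochner's inequality \eqref{eq:boch}, $\B(\cdot,\cdot;\theta)$ is a non-negative symmetric bilinear form when $\theta\ge0$.

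We shall use the Leibniz rule in the following form. If two curves of functions or vector fields are uniformly bounded in $L^\infty$ and are $C^1$ (respectively Lipschitz) in $L^2$, then their pointwise product is $C^1$ (respectively Lipschitz) in $L^2$, with the expected derivative. This follows from dominated convergence.

\begin{Proposition}\label{pr:der}
In Setting \ref{set}, fix a regular $t$ and drop it from the notation. Let $\Phi\in C^2([0,M])$ with $\Phi(0)=0$. Then $s\mapsto\int\Phi(R_s)h_s\,\d\mm$ is continuous on $[0,\eps)$ and $C^1$ on $(0,\eps)$, with
\begin{equation}\label{eq:der}
\frac\d{\d s}\int\Phi(R_s)h_s\,\d\mm=\int\Phi''(R_s)|\nabla R_s|^2h_s\,\d\mm-e^{-2k(\eps-s)}\B\big(g_s,g_s;\Phi'(R_s)h_s\big).
\end{equation}
\end{Proposition}
\begin{proof}
The curve $s\mapsto g_s$ is $C^1$ in $W^{1,2}(\X)$ on $[0,\eps)$ and has uniformly bounded gradients. So $s\mapsto R_s$ is $C^1$ in $L^2(\X)$ on $[0,\eps)$, with
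\begin{equation}\label{eq:dsR}
\partial_sR_s=-\Delta P_{\eps-s}q+e^{-2k(\eps-s)}\big(\la\nabla g_s,\nabla\Delta g_s\ra-k|\nabla g_s|^2\big).
\end{equation}
The curve $s\mapsto h_s\in L^2(\X)$ is continuous on $[0,\eps)$ and $C^1$ on $(0,\eps)$, with derivative $\Delta h_s$. This proves the stated regularity.

Let $\theta:=\Phi'(R_s)h_s\in W^{1,2}\cap L^\infty(\X)$. Since $\Phi'(R_s)\nabla h_s=\nabla\theta-h_s\Phi''(R_s)\nabla R_s$, the left-hand side of \eqref{eq:der} is
\[
\int\big(\theta\,\partial_sR_s-\Phi'(R_s)\la\nabla R_s,\nabla h_s\ra\big)\d\mm
=\int\Phi''(R_s)|\nabla R_s|^2h_s\,\d\mm+\int\big(\theta\,\partial_sR_s-\la\nabla\theta,\nabla R_s\ra\big)\d\mm.
\]
Insert \eqref{eq:dsR} and the definition of $R_s$ in the last integral. The two terms containing $P_{\eps-s}q$ cancel, and what remains is $-e^{-2k(\eps-s)}\B(g_s,g_s;\theta)$.
\end{proof}

\begin{Lemma}[Quantities controlled by the defect]\label{le:bounded}
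In Setting \ref{set}, for regular $t$, $s\in(0,\eps)$ and $\lambda>0$ we have
\begin{subequations}
\begin{align}
\int R_{t,s}h_{t,s}\,\d\mm&\le E_\eps(t),\label{eq:b1}\\
\int_0^\eps\B(g_{t,s},g_{t,s};h_{t,s})\,\d s&\le e^{2k}E_\eps(t),\label{eq:b2}\\
\int_0^\eps\!\!\int\frac{\lambda|\nabla R_{t,s}|^2}{(\lambda+R_{t,s})^2}\,h_{t,s}\,\d\mm\,\d s&\le E_\eps(t).\label{eq:b3}
\end{align}
\end{subequations}
\end{Lemma}
\begin{proof}
Take $\Phi(z)=z$ for the first two bounds and $\Phi(z)=\lambda\log(1+z/\lambda)$ for the third. In both cases $\Phi'\ge0$ and $\Phi''\le0$, so both terms on the right of \eqref{eq:der} are non-positive. Moreover $0\le\Phi(z)\le z$, so $\int\Phi(R_{t,s})h_{t,s}\,\d\mm$ is non-negative and is at most $E_\eps(t)$ at $s=0$. The claims follow by integrating \eqref{eq:der}.
\end{proof}

We come to the error in the continuity equation. Here it is essential that we integrate in $s$.

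\begin{Lemma}[Commutator estimate]\label{le:comm}
In Setting \ref{set}, for regular $t$ we have
\begin{equation}\label{eq:comm}
\int_0^\eps\|F_{t,s}\|_{L^2}^2\,\d s\le C\big(E_\eps(t)+\eps^2\big).
\end{equation}
\end{Lemma}
\begin{proof}
We drop $t$ from the notation. By \eqref{eq:dth},
\begin{equation}\label{eq:Fweak}
\int F_s\varphi\,\d\mm=\int\la\nabla P_s\varphi,\nabla u\ra\rho\,\d\mm-\int\la\nabla\varphi,\nabla g_s\ra h_s\,\d\mm\qquad\forall\varphi\in W^{1,2}(\X).
\end{equation}
We argue by duality. Let $\varphi_s=\sum_i\zeta_i(s)f_i$ be a finite sum with $\zeta_i\in C_c((0,\eps))$ and $f_i\in\Test(\X)$, and put $\Lambda^2:=\int_0^\eps\|\varphi_s\|^2_{L^2}\,\d s$. Such curves are dense in $L^2((0,\eps),L^2(\X))$, and $\|F_s\|_{L^2}$ is locally bounded on $(0,\eps)$. It is therefore enough to prove that
\begin{equation}\label{eq:dual}
\Big|\int_0^\eps\!\!\int F_s\varphi_s\,\d\mm\,\d s\Big|\le C\big(\sqrt{E_\eps}+\eps\big)\Lambda.
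\end{equation}

\noindent{\bf The dual heat equation.} Define
\[
\psi_s:=\int_s^\eps P_{r-s}\varphi_r\,\d r,\qquad s\in[0,\eps].
\]
The $\psi_s$ belong to $\Test(\X)$, have uniformly bounded gradients by \eqref{eq:be}, and vanish for $s$ near $\eps$. The curve $s\mapsto\psi_s$ is $C^1$ in $W^{1,2}(\X)$ and solves $\partial_s\psi_s+\Delta\psi_s=-\varphi_s$. Hence
\[
\frac\d{\d s}\|\nabla\psi_s\|^2_{L^2}=2\|\Delta\psi_s\|_{L^2}^2+2\int\varphi_s\Delta\psi_s\,\d\mm\ge\|\Delta\psi_s\|_{L^2}^2-\|\varphi_s\|_{L^2}^2,
\]
and therefore
\begin{equation}\label{eq:maxreg}
\sup_{s\in[0,\eps]}\|\nabla\psi_s\|_{L^2}^2\le\Lambda^2,\qquad\qquad\int_0^\eps\|\Delta\psi_s\|^2_{L^2}\,\d s\le\Lambda^2.
\end{equation}
By the upper bound in \eqref{eq:boch}, this gives $\int_0^\eps\B(\psi_s,\psi_s;h_s)\,\d s\le M(1+k)\Lambda^2$. The Cauchy--Schwarz inequality for $\B(\cdot,\cdot;h_s)$ and \eqref{eq:b2} then yield
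\begin{equation}\label{eq:mixed}
\int_0^\eps|\B(\psi_s,g_s;h_s)|\,\d s\le C\sqrt{E_\eps}\,\Lambda.
\end{equation}

\noindent{\bf Conclusion.} The function $J(s):=\int\la\nabla\psi_s,\nabla g_s\ra h_s\,\d\mm$ is continuous on $[0,\eps)$, is $C^1$ on $(0,\eps)$ and vanishes near $\eps$. By \eqref{eq:bounds} and \eqref{eq:maxreg} we have $|J|\le C\Lambda$. Moreover
\[
\begin{split}
J'(s)&=-\int\Big(h_s\la\nabla(\varphi_s+\Delta\psi_s),\nabla g_s\ra+h_s\la\nabla\psi_s,\nabla\Delta g_s\ra+\big\la\nabla h_s,\nabla\la\nabla\psi_s,\nabla g_s\ra\big\ra\Big)\d\mm\\
&=-\int\la\nabla\varphi_s,\nabla g_s\ra h_s\,\d\mm+2\B(\psi_s,g_s;h_s)-2kJ(s).
\end{split}
\]
Integrate over $(0,\eps)$. Using \eqref{eq:Fweak} and $\psi_0=\int_0^\eps P_s\varphi_s\,\d s$, we find
\[
\int_0^\eps\!\!\int F_s\varphi_s\,\d\mm\,\d s=\int\la\nabla\psi_0,\nabla u-\nabla g_0\ra\rho\,\d\mm-2\int_0^\eps\B(\psi_s,g_s;h_s)\,\d s+2k\int_0^\eps J(s)\,\d s.
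\]
In absolute value, the first term is at most $\sqrt{2ME_\eps}\,\Lambda$ by \eqref{eq:maxreg} and the definition of $E_\eps$. The second is controlled by \eqref{eq:mixed}, and the third is at most $C\eps\Lambda$. This proves \eqref{eq:dual}.
\end{proof}

To let $\eps\downarrow0$ we rescale $s$. On $\Omega:=(\delta,1-\delta)\times(0,1)$ define
\[
F^\eps(t,\sigma):=F_{t,\eps\sigma},\qquad\qquad G^\eps(t,\sigma):=G_{t,\eps\sigma}.
\]

\begin{Lemma}[The errors vanish]\label{le:vanish}
In Setting \ref{set}, as $\eps\downarrow0$ we have $F^\eps\rightharpoonup0$ weakly in $L^2(\Omega,L^2(\X))$ and $G^\eps\rightharpoonup0$ weakly in $L^2(\Omega,L^2(T\X))$.
\end{Lemma}
\begin{proof}
\noindent{\bf Study of $F^\eps$.} By \eqref{eq:comm} and \eqref{eq:gap}, the family $(F^\eps)$ is bounded in $L^2(\Omega,L^2(\X))$. Let $\varphi\in W^{1,2}(\X)$. By \eqref{eq:Fweak} and Proposition \ref{pr:basic}, the numbers $\int F^\eps(t,\sigma)\varphi\,\d\mm$ are uniformly bounded and tend to $0$ for a.e.\ $(t,\sigma)$. Indeed, both terms in \eqref{eq:Fweak} tend to $\int\la\nabla\varphi,\nabla u_t\ra\,\d\mu_t$. Hence $F^\eps$ tends to $0$ against all products $\zeta(t,\sigma)\varphi$ with $\zeta\in L^\infty(\Omega)$, and these span a dense subspace.

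\noindent{\bf Study of $G^\eps$.} Omitting the indices $t,s$ and writing $r:=\eps-s$, we have
\[
G=-h\nabla R+\tfrac12(1-e^{-2kr})\,h\nabla|\nabla g|^2.
\]
By \eqref{eq:hess}, the pointwise norm of the last term is at most $2kMr\,h|\Hess(g)|_{\sf HS}$. Also $\|\Hess(g)\|_{L^2}\le Cr^{-1/2}$ by \eqref{eq:hess} and \eqref{eq:spec}. Since $h$ is bounded in $L^2\cap L^\infty(\X)$, the $L^1$ and $L^2$ norms of this term are at most $C\sqrt\eps$.

For the first term, \eqref{eq:b3} with $\lambda=1$, together with \eqref{eq:bounds} and \eqref{eq:gap}, gives
\[
\frac1\eps\int_\delta^{1-\delta}\!\!\int_0^\eps\|h\nabla R\|_{L^2}^2\,\d s\,\d t\le\frac{M(1+M)^2}\eps\int_\delta^{1-\delta}E_\eps(t)\,\d t\le C.
\]
For general $\lambda$, \eqref{eq:b1} and $R\le M$ give $\int\lambda^{-1}(\lambda+R)^2h\,\d\mm\le2\lambda+2M\lambda^{-1}E_\eps(t)$. By the Cauchy--Schwarz inequality, \eqref{eq:b3} and \eqref{eq:gap},
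\[
\frac1\eps\int_\delta^{1-\delta}\!\!\int_0^\eps\|h\nabla R\|_{L^1}\,\d s\,\d t
\le\Big(\frac1\eps\int_\delta^{1-\delta}E_\eps(t)\,\d t\Big)^{1/2}\Big(2\lambda+\frac{C\eps}\lambda\Big)^{1/2}.
\]
With $\lambda=\sqrt\eps$ the right-hand side is at most $C\eps^{1/4}$. Thus $|G^\eps|$ is bounded in $L^2(\Omega\times\X)$ and tends to $0$ in $L^1(\Omega\times\X)$. Fields with bounded pointwise norm are dense in $L^2(\Omega,L^2(T\X))$, so weak convergence follows.
\end{proof}

\section{From regularized curves to geodesics}

\subsection{The limit identity}\label{se:limit}

The estimates above give a formula for the derivative of an arbitrary $L^2$ vector field along the geodesic.

\begin{Proposition}\label{pr:limit}
In Setting \ref{set}, for all $Z\in L^2(T\X)$ and $\eta\in C^1_c((0,1))$ we have
\begin{equation}\label{eq:limit}
-\int_0^1\eta'(t)\int\la Z,v_t\ra\,\d\mu_t\,\d t=\lim_{\eps\downarrow0}\frac1\eps\int_0^\eps\Big(\int_0^1\eta(t)\,\D Z(P_s\rho_t,P_{\eps-s}u_t)\,\d t\Big)\d s.
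\end{equation}
\end{Proposition}
\begin{proof}
Choose $\delta$ with $\supp(\eta)\subset(\delta,1-\delta)$ and fix $s\in(0,\eps)$. By Proposition \ref{pr:basic}, the curve $t\mapsto h_{t,s}\nabla g_{t,s}$ is Lipschitz in $L^2(T\X)$. For a.e.\ $t$ its derivative is
\[
\partial_th\,\nabla g+h\nabla\partial_tg=-\div(h\nabla g)\nabla g-\tfrac12h\nabla|\nabla g|^2+F\,\nabla g+G.
\]
Pairing with $Z$ gives \eqref{eq:leib}. Multiply by $\eta$, integrate by parts in $t$ and average in $s=\eps\sigma$. This shows that the expression under the limit in \eqref{eq:limit} is well defined and equals
\[
-\int_\Omega\eta'(t)\int\la Z,\nabla g_{t,\eps\sigma}\ra h_{t,\eps\sigma}\,\d\mm\,\d t\,\d\sigma-\int_\Omega\eta(t)\int\big(\la Z,\nabla g_{t,\eps\sigma}\ra F^\eps+\la Z,G^\eps\ra\big)\d\mm\,\d t\,\d\sigma.
\]
We have $|\la Z,\nabla g_{t,\eps\sigma}\ra|\le M|Z|$. So Proposition \ref{pr:basic}(iii) and dominated convergence give $\la Z,\nabla g_{t,\eps\sigma}\ra\to\la Z,\nabla u_t\ra$ and $h_{t,\eps\sigma}\to\rho_t$, both strongly in $L^2(\Omega,L^2(\X))$. By \eqref{eq:vu}, the first term tends to the left-hand side of \eqref{eq:limit}. The second tends to $0$ by Lemma \ref{le:vanish}.
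\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By the exhaustion \eqref{eq:Gn}, we may assume that $\ppi$ is a test plan with bounded support. Apply Lemma \ref{le:loc}(ii) to a ball containing all curves in $\supp(\ppi)$. We may then also assume that $Z\in L^2(T\X)$, that $|A|_\op\in L^1(\X)$, and that \eqref{eq:DgeA} holds for all $g,h\in\Test(\X)$ with $h\ge0$.

Adopt Setting \ref{set} and let $\eta\in C^1_c((0,1))$ be non-negative. Proposition \ref{pr:limit} gives
\[
\begin{split}
-\int_0^1\eta'(t)\int\la Z,v_t\ra\,\d\mu_t\,\d t
&\ge\lim_{\eps\downarrow0}\int_0^1\!\!\int_0^1\eta(t)\int h_{t,\eps\sigma}A(\nabla g_{t,\eps\sigma},\nabla g_{t,\eps\sigma})\,\d\mm\,\d t\,\d\sigma\\
&=\int_0^1\eta(t)\int A(v_t,v_t)\,\d\mu_t\,\d t.
\end{split}
\]
The equality follows from Proposition \ref{pr:basic}(iii), because the innermost integrand is dominated by $M^3|A|_\op$. By Lemma \ref{le:cont}, the functions $t\mapsto\int\la Z,v_t\ra\,\d\mu_t$ and $t\mapsto\int A(v_t,v_t)\,\d\mu_t$ are continuous on $[0,1]$. Hence for all $t_0<t_1$ in $[0,1]$
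\[
\int\Big(\la Z,v_{t_1}\ra\circ\e_{t_1}-\la Z,v_{t_0}\ra\circ\e_{t_0}-\int_{t_0}^{t_1}A(v_t,v_t)\circ\e_t\,\d t\Big)\d\ppi\ge0.
\]
The same argument applies to $\ppi_\Gamma$ for every Borel set $\Gamma$ with $\ppi(\Gamma)>0$, and $\ppi_\Gamma$ has the same velocity as $\ppi$. So the integrand is non-negative $\ppi$-a.e., which is \eqref{eq:gen}. If $\D Z=A$, apply this also to $(-Z,-A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:first}, $t\mapsto f\circ\e_t$ is $C^1$ in $L^2(\ppi)$ with derivative $\la\nabla f,v_t\ra\circ\e_t$. By Lemma \ref{le:loc}(i) and Theorem \ref{thm:gen}, this derivative is a primitive of $t\mapsto\Hess(f)(v_t,v_t)\circ\e_t$. Since $|\Hess(f)|_\op\le|\Hess(f)|_{\sf HS}\in L^2(\X)$, the latter curve is continuous from $[0,1]$ to $L^2(\ppi)$ by Lemma \ref{le:cont}.
\end{proof}

\subsection{Further differentiation formulas}

For plans with unbounded support, the regularity in time survives after weighting by the speed. When the support is bounded, the weight below can of course be omitted.

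\begin{Theorem}
Let $\ppi$ be any optimal geodesic test plan on an $\RCD(K,\infty)$ space, and put $\omega:=(1+\ell^2)^{-1}$.
\begin{itemize}
\item[i)] Let $Z\in L^2(T\X)$ satisfy $\D Z=A$ with $|A|_\op\in L^2(\X)$; this covers all $Z\in W^{1,2}_C(T\X)$. Then $t\mapsto\omega\,\la Z,v_t\ra\circ\e_t$ is in $C^1([0,1],L^2(\ppi))$, with derivative $\omega\,A(v_t,v_t)\circ\e_t$.
\item[ii)] If $f\in W^{2,2}(\X)$, then $t\mapsto\omega\,f\circ\e_t$ is in $C^2([0,1],L^2(\ppi))$, with second derivative $\omega\,\Hess(f)(v_t,v_t)\circ\e_t$.
\item[iii)] If $f\in W^{2,2}(\X)$ and $\ell\in L^4(\ppi)$, then $t\mapsto\int f\,\d\mu_t$ is in $C^2([0,1])$ and
\[
\frac{\d^2}{\d t^2}\int f\,\d\mu_t=\int\Hess(f)(v_t,v_t)\,\d\mu_t\qquad\forall t\in[0,1].
\]
\end{itemize}
\end{Theorem}
\begin{proof}
Let $\Gamma_n$ be as in \eqref{eq:Gn}. Claims (i) and (ii) hold with $\omega\mathbf 1_{\Gamma_n}$ in place of $\omega$, by Theorems \ref{thm:main} and \ref{thm:gen} and Lemma \ref{le:cont}. By \eqref{eq:speed}, each of the curves and derivatives involved is dominated by $a\circ\e_t$ for some $a\in L^2(\X)$ independent of $n$. By \eqref{eq:conta} the family $\{a\circ\e_t\}_{t\in[0,1]}$ is compact in $L^2(\ppi)$, so $(1-\mathbf 1_{\Gamma_n})\,a\circ\e_t\to0$ in $L^2(\ppi)$ uniformly in $t$. Letting $n\to\infty$ gives (i) and (ii). For (iii), integrate (ii) against $1+\ell^2\in L^2(\ppi)$.
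\end{proof}

It remains to pass to individual geodesics. We write $\sfd_x:=\sfd(\cdot,x)$.

\begin{proof}[Proof of Theorem \ref{thm:every}]
In the first two steps, let $\lambda\in\R$ and $U=B_r(o)$ be such that $\kappa\ge\lambda$ on $B_{2r}(o)$. Note that geodesics with endpoints in $U$ stay in $B_{2r}(o)$.

\noindent{\bf A first order inequality.} We claim that for every $x\in U$
\begin{equation}\label{eq:support}
f(x)\ge f-\sfd_x\la\nabla f,\nabla\sfd_x\ra+\tfrac\lambda2\sfd_x^2\qquad\mm\text{-a.e.\ on }U.
\end{equation}
Let $\mu$ be a probability measure with bounded density concentrated on $U$. For large $n$, let $\nu_n$ be the normalized restriction of $\mm$ to $B_{1/n}(x)\subset U$. Let $\varphi_n$ be the Kantorovich potential from $\mu$ to $\nu_n$ given by \eqref{eq:pot}, normalized by $\beta_n(x)=0$.

Consider the geodesic $(\mu_t)$ from $\mu$ to $\nu_n$. By Theorem \ref{thm:first}, applied to a cut-off of $f$, the function $I(t):=\int f\,\d\mu_t$ is $C^1$ with $I'(0)=-\int\la\nabla f,\nabla\varphi_n\ra\,\d\mu$. By Theorem \ref{thm:gen} and \eqref{eq:speed}, $I'(t)\ge I'(0)+\lambda tW_2^2(\mu,\nu_n)$. Hence
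\[
\int f\,\d\nu_n\ge\int\big(f-\la\nabla f,\nabla\varphi_n\ra\big)\d\mu+\frac\lambda2W_2^2(\mu,\nu_n).
\]
The functions $\beta_n$ are $2r$-Lipschitz, so $|\beta_n|\le2r/n$ on $\supp(\nu_n)$. Thus on bounded sets the $\varphi_n$ are equi-Lipschitz and converge uniformly to $\sfd_x^2/2$. By the closure of the gradient, $\nabla\varphi_n\rightharpoonup\sfd_x\nabla\sfd_x$ weakly in $L^2$ on $U$. In the limit we obtain \eqref{eq:support} integrated against $\mu$. Since $\mu$ is arbitrary, the claim follows.

\noindent{\bf The midpoint inequality.} Let $x\neq y$ be in $U$, let $z\in U$ be the midpoint of a geodesic from $x$ to $y$, and put $a:=\sfd(x,z)$. We claim that
\begin{equation}\label{eq:mid}
f(x)+f(y)-2f(z)\ge\lambda a^2.
\end{equation}
Put $w:=\sfd_x-\sfd_y$ and take $\tau\in(0,1)$ with $B_\tau(z)\subset U$. The set $S_\tau:=B_\tau(z)\cap\{|\nabla w|>2-\tau\}$ has positive measure. Indeed, otherwise $\tilde w:=\min\{w^+,(\tau-\sfd_z)^+\}$ would satisfy $|\nabla\tilde w|\le2-\tau$ $\mm$-a.e., and would be $(2-\tau)$-Lipschitz by the Sobolev-to-Lipschitz property. But $\tilde w(z)=0$, while $\tilde w(p)=2\sfd(p,z)$ for $p$ close to $z$ on the part of the geodesic between $z$ and $y$.

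By the parallelogram identity, $\mm$-a.e.\ on $S_\tau$ we have $|\nabla\sfd_x+\nabla\sfd_y|^2\le4-(2-\tau)^2\le4\tau$. Since $|\sfd_x-a|,|\sfd_y-a|\le\tau$ there, we get
\[
|\sfd_x\nabla\sfd_x+\sfd_y\nabla\sfd_y|\le2a\sqrt\tau+2\tau\qquad\mm\text{-a.e.\ on }S_\tau.
\]
Add the inequalities \eqref{eq:support} for $x$ and for $y$. If $L$ is the Lipschitz constant of $f$ on $U$, we find a point $p\in B_\tau(z)$ with
\[
f(x)+f(y)\ge2f(p)-L(2a\sqrt\tau+2\tau)+\tfrac\lambda2\big(\sfd_x^2(p)+\sfd_y^2(p)\big).
\]
Letting $\tau\downarrow0$ proves \eqref{eq:mid}.

\noindent{\bf Conclusion.} We may assume $\ell:=\ell(\gamma)>0$. For $\lambda\in\R$ the sets $\{\kappa>\lambda\}$ and $T_\lambda:=\{t\in(0,1):\kappa(\gamma_t)>\lambda\}$ are open. By \eqref{eq:mid}, the continuous function $t\mapsto f(\gamma_t)-\lambda\ell^2t^2/2$ is midpoint convex, hence convex, near each point of $T_\lambda$. So $(f\circ\gamma)''\ge\lambda\ell^2$ on $T_\lambda$. Taking $\lambda<\min\kappa\circ\gamma$ shows that $(f\circ\gamma)''$ is a Radon measure on $(0,1)$ with non-negative singular part. Letting $\lambda$ range over the rationals shows that its density is at least $\ell^2\kappa\circ\gamma$ almost everywhere.
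\end{proof}

\appendix
\section{Background on \texorpdfstring{$\RCD(K,\infty)$}{RCD} spaces}

The metric space $(\X,\sfd)$ is complete and separable, and $\mm$ is a Borel measure with full support which is finite on bounded sets. As above, $k=\max\{0,-K\}$. None of the facts below needs a dimension bound or local compactness.

\subsection{Sobolev calculus}

We use the notation of \cite{Gig18} for the tangent module and the differential operators. The heat flow $P_r=e^{r\Delta}$ is self-adjoint on $L^2(\X)$, preserves mass and positivity, and is a contraction in every $L^p(\X)$. It is a strongly continuous contraction semigroup on $W^{1,2}(\X)$, and the spectral theorem gives
\begin{equation}\label{eq:spec}
\|\nabla P_rf\|_{L^2}\le r^{-1/2}\|f\|_{L^2},\qquad\qquad\|\Delta P_rf\|_{L^2}\le r^{-1/2}\|\nabla f\|_{L^2}.
\end{equation}
By \cite{AGS2,AGMR}, the {\bf Bakry--\'Emery estimate}
\begin{equation}\label{eq:be}
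|\nabla P_rf|^2\le e^{2kr}P_r(|\nabla f|^2)\qquad\forall f\in W^{1,2}(\X)
\end{equation}
holds. So does the {\bf Sobolev-to-Lipschitz property}: any $f\in W^{1,2}(\X)$ with $|\nabla f|\le L$ has an $L$-Lipschitz representative. The spaces of {\bf test functions} are
\[
\begin{split}
\Test(\X)&:=\{f\in D(\Delta)\cap L^\infty(\X):|\nabla f|\in L^\infty(\X),\ \Delta f\in W^{1,2}(\X)\},\\
\Test^\infty(\X)&:=\{f\in\Test(\X):\Delta f\in L^\infty(\X)\}.
\end{split}
\]
Both are dense in $W^{1,2}(\X)$. By \cite{AGS2,Sav},
\begin{equation}\label{eq:test}
P_r(L^2\cap L^\infty(\X))\subset\Test(\X)\quad\forall r>0,\qquad\la\nabla f,\nabla g\ra\in W^{1,2}(\X)\quad\forall f,g\in\Test(\X).
\end{equation}
Let $f\in W^{1,2}(\X)$ be bounded and Lipschitz, and let $\zeta\in C^\infty_c((0,1))$ be a probability density. The {\bf mollifications}
\begin{equation}\label{eq:moll}
f_n:=\int_0^1\zeta(r)P_{r/n}f\,\d r
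\end{equation}
belong to $\Test^\infty(\X)$, since $\Delta f_n=-n\int_0^1\zeta'(r)P_{r/n}f\,\d r$. They are equibounded, equi-Lipschitz and converge to $f$ in $W^{1,2}(\X)$. If $f\in D(\Delta)$, then also $\Delta f_n\to\Delta f$ in $L^2(\X)$.

We use the {\bf Bochner inequality} in the form of \cite[Lemma 3.2]{Sav}, see also \cite{Gig18}. For $f\in\Test(\X)$, the expression $\frac12{\bf\Delta}|\nabla f|^2+(k|\nabla f|^2-\la\nabla f,\nabla\Delta f\ra)\mm$ is a non-negative measure with mass at most $\int(\Delta f)^2+k|\nabla f|^2\,\d\mm$. Its action on $\theta$ is $\B(f,f;\theta)$, so that
\begin{equation}\label{eq:boch}
0\le\B(f,f;\theta)\le\|\theta\|_{L^\infty}\int\big((\Delta f)^2+k|\nabla f|^2\big)\d\mm\qquad\forall\theta\in W^{1,2}\cap L^\infty(\X),\ \theta\ge0.
\end{equation}

A function $f\in W^{1,2}(\X)$ is in $W^{2,2}(\X)$ if there is a symmetric $\Hess(f)\in L^2((T^*)^{\otimes2}\X)$, the {\bf Hessian}, with $\D(\nabla f)(h,g)=\int h\,\Hess(f)(\nabla g,\nabla g)\,\d\mm$ for all $g,h\in\Test^\infty(\X)$. Similarly, the definition of the covariant derivative of $Z\in W^{1,2}_C(T\X)$ gives $\D Z(h,g)=\int h\,\nabla Z:(\nabla g\otimes\nabla g)\,\d\mm$ for such $g,h$. By \cite[Section 3.3]{Gig18} we have $D(\Delta)\subset W^{2,2}(\X)$, and for $f\in D(\Delta)$ and $g\in\Test(\X)$
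\begin{equation}\label{eq:hess}
\int|\Hess(f)|_{\sf HS}^2\,\d\mm\le\int\big((\Delta f)^2+k|\nabla f|^2\big)\d\mm,\qquad\qquad\d|\nabla g|^2=2\,\Hess(g)(\nabla g,\cdot).
\end{equation}

\subsection{Optimal transport}\label{se:ot}

The $c$-transform of $\varphi$ is $\varphi^c(y):=\inf_x\frac12\sfd^2(x,y)-\varphi(x)$. A {\bf Kantorovich potential} from $\mu_0$ to $\mu_1$ is a function $\varphi$ which is a $c$-transform and satisfies $\int\varphi\,\d\mu_0+\int\varphi^c\,\d\mu_1=\frac12W_2^2(\mu_0,\mu_1)$. Suppose that the supports $S_0,S_1$ of the two measures are bounded. Kantorovich duality on $S_0\times S_1$ \cite[Theorem 5.10]{Vil} provides a potential of the form
\begin{equation}\label{eq:pot}
\varphi(x)=\inf_{y\in S_1}\Big(\tfrac12\sfd^2(x,y)-\beta(y)\Big),\qquad\beta:S_1\to\R,\quad{\rm Lip}(\beta)\le\sup_{S_0\times S_1}\sfd.
\end{equation}
It is Lipschitz on bounded sets and has bounded sublevels. For a constant $b>\sup_{S_0}\varphi$, the function $\min\{\varphi-b,0\}$ is again a Kantorovich potential: it is a minimum of two $c$-transforms, lies below $\varphi-b$, and equals $\varphi-b$ on $S_0$. So $u_0:=(b-\varphi)^+$ is admissible in Setting \ref{set}.

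Optimal geodesic plans are concentrated on constant speed geodesics, and their normalized restrictions are optimal. The next statement combines results of \cite{AGS1,Gig12,Raj,RS}; it is recorded in this form in the appendix of \cite{GT}.

\begin{Theorem}\label{thm:brenier}
Let $\mu_0,\mu_1$ be probability measures with bounded densities and supports on an $\RCD(K,\infty)$ space. Exactly one optimal geodesic plan $\ppi$ joins them, and it is a test plan with bounded support. If $\varphi$ is a Kantorovich potential from $\mu_0$ to $\mu_1$ which is Lipschitz on bounded sets, then $|\nabla\varphi|(\gamma_0)=\sfd(\gamma_0,\gamma_1)$ for $\ppi$-a.e.\ $\gamma$.
\end{Theorem}

Let $\Ent$ be the entropy relative to $\mm$, and let $\mu,\nu\in\mathscr P_2(\X)$ have finite entropy. The {\bf Evolution Variational Inequality} \cite{AGS2,AGMR} states that $r\mapsto P_r\mu$ is $W_2$-continuous on $[0,\infty)$, locally absolutely continuous on $(0,\infty)$, and satisfies
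\[
\frac\d{\d r}\frac12W_2^2(P_r\mu,\nu)+\frac K2W_2^2(P_r\mu,\nu)\le\Ent(\nu)-\Ent(P_r\mu)\qquad\text{for a.e.\ }r>0.
\]
For $r\le1$ we have $\Ent(P_r\mu)\ge\Ent(P_1\mu)>-\infty$, and $W_2(P_r\mu,\nu)$ is bounded. Hence
\begin{equation}\label{eq:evi}
W_2^2(P_\eps\mu,\nu)\le W_2^2(\mu,\nu)+C_{\mu,\nu}\,\eps\qquad\forall\eps\in(0,1).
\end{equation}

Finally, let $f$ be bounded and Lipschitz. The {\bf Hopf--Lax formula} is $Q_0f:=f$ and $Q_tf(x):=\inf_yf(y)+\frac{\sfd^2(x,y)}{2t}$ for $t>0$. The triangle inequality gives
\begin{equation}\label{eq:hl}
Q_{t'}f(y)-Q_tf(x)\le\frac{\sfd^2(x,y)}{2(t'-t)}\qquad\forall x,y\in\X,\ 0\le t<t'.
\end{equation}
The map $(t,x)\mapsto Q_tf(x)$ is Lipschitz, and for every $x$ we have $\partial_tQ_tf(x)+\frac12{\rm lip}(Q_tf)^2(x)\le0$ for a.e.\ $t$, where ${\rm lip}$ is the local Lipschitz constant \cite[Section 3]{AGS1}. Since $|\nabla Q_tf|\le{\rm lip}(Q_tf)$, Fubini's theorem yields
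\begin{equation}\label{eq:hj}
\partial_tQ_tf+\tfrac12|\nabla Q_tf|^2\le0\qquad\mm\text{-a.e., for a.e.\ }t>0.
\end{equation}

\begin{thebibliography}{99}
\small
\bibitem{AGMR} L.~Ambrosio, N.~Gigli, A.~Mondino and T.~Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{AGS1} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014).
\bibitem{AGS2} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).
\bibitem{AT} L.~Ambrosio and D.~Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE 7 (2014).
\bibitem{BG} C.~Brena and N.~Gigli, \emph{Fine representation of Hessian of convex functions and Ricci tensor on RCD spaces}, arXiv:2310.07536.
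\bibitem{BS} E.~Bru\`e and D.~Semola, \emph{Regularity of Lagrangian flows over $\RCD^*(K,N)$ spaces}, arXiv:1803.04387.
\bibitem{Deng} Q.~Deng, \emph{H\"older continuity of tangent cones in $\RCD(K,N)$ spaces and applications to nonbranching}, Geom. Topol. 29 (2025).
\bibitem{EG} L.~C.~Evans and D.~Gomes, \emph{Effective Hamiltonians and averaging for Hamiltonian dynamics I}, Arch. Ration. Mech. Anal. 157 (2001).
\bibitem{Gig12} N.~Gigli, \emph{Optimal maps in non branching spaces with Ricci curvature bounded from below}, Geom. Funct. Anal. 22 (2012).
\bibitem{Gig13} N.~Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.
\bibitem{Gig15} N.~Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015).
\bibitem{Gig18} N.~Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).
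\bibitem{GT} N.~Gigli and L.~Tamanini, \emph{Second order differentiation formula on $\RCD^*(K,N)$ spaces}, J. Eur. Math. Soc. 23 (2021); arXiv:1802.02463.
\bibitem{GTT} N.~Gigli, L.~Tamanini and D.~Trevisan, \emph{Viscosity solutions of Hamilton--Jacobi equation in $\RCD(K,\infty)$ spaces and applications to large deviations}, arXiv:2203.11701.
\bibitem{Han} B.-X.~Han, \emph{Characterizations of monotonicity of vector fields on metric measure spaces}, arXiv:1710.07953.
\bibitem{KK} V.~Kapovitch and C.~Ketterer, \emph{CD meets CAT}, arXiv:1712.02839.
\bibitem{Ket} C.~Ketterer, \emph{Obata's rigidity theorem for metric measure spaces}, arXiv:1410.5210.
\bibitem{Kuw} K.~Kuwada, \emph{Duality on gradient estimates and Wasserstein controls}, J. Funct. Anal. 258 (2010).
\bibitem{LV} J.~Lott and C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009).
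\bibitem{OAI} OpenAI, \emph{Weak Hessian bounds along every geodesic in RCD spaces}, preprint, 24 September 2026, \texttt{github.com/openai/math}.
\bibitem{Raj} T.~Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. 263 (2012).
\bibitem{RS} T.~Rajala and K.-T.~Sturm, \emph{Non-branching geodesics and optimal maps in strong ${\sf CD}(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations 50 (2014).
\bibitem{Sav} G.~Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).
\bibitem{Stu06} K.-T.~Sturm, \emph{On the geometry of metric measure spaces I, II}, Acta Math. 196 (2006).
\bibitem{Stu18} K.-T.~Sturm, \emph{Gradient flows for semiconvex functions on metric measure spaces: existence, uniqueness, and Lipschitz continuity}, Proc. Amer. Math. Soc. 146 (2018).
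\bibitem{Vil} C.~Villani, \emph{Optimal transport. Old and new}, Springer, 2009.
\end{thebibliography}

\end{document}
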